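\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\flow}[2]{f_{#1\to #2}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\title{Selection and Influence via the Gini Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the global model of cultural dynamics of Kempe, Kleinberg, Oren and
Slivkins, a population migrates along the edges of a graph of $n$ types.
Their main theorem says that the process always converges, and that an
equilibrium is Lyapunov-stable exactly when its occupied types form an
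independent set. We give a short, elementary proof. It rests on one
inequality: the sum of the pairwise differences between the masses grows at
least as fast as the population moves. Hence every trajectory has length at
most $n-1$, in continuous and in discrete time.

A separate volume computation, which the main proof does not use, settles two
questions of Kempe et al. In the global model, almost every starting state
leads to an independent set. In their local model, the universally stable
equilibria are those whose occupied types are at pairwise distance at least
three.
\end{abstract}

\noindent{\bf Keywords:} cultural dynamics, selection, influence, Gini
potential, Lyapunov stability.

\section{Introduction}

\paragraph{Selection and Influence.}
People adopt the habits of those they meet, and they prefer to meet those who
already share their habits. The first tendency erases differences, while the
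second protects them. Axelrod~\cite{axelrod} studied the contest between the
two for cultural traits, and Abrams and Strogatz~\cite{AS} for a pair of
languages. Kempe, Kleinberg, Oren and Slivkins~\cite{KKOS} posed it on an
arbitrary graph and determined which outcomes are stable. The purpose of this
paper is to prove their theorem more simply.

\paragraph{The Global Model.}
Fix an undirected \emph{influence graph} $\T=(V,E)$ on $n$ types, and write
$T_u$ for the set of neighbors of $u$. A \emph{mass vector} is a point of the
simplex $\Delta=\{x\in\mathbb{R}^V_{\ge0}:\sum_u x_u=1\}$. The parameter
$\alpha\ge1$ measures the preference for one's own type, and $p\in(0,1]$ is
the probability of being persuaded. The \emph{interaction mass} of $u$ is
$\M_u=\alpha x_u+\sum_{v\ne u}x_v$, and the masses evolve by
\begin{equation}\label{eq:model}
\dot x_u=F_u(x):=\sum_{v\in T_u}\flow{v}{u},
\qquad
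\flow{v}{u}=p\,x_ux_v\Big(\frac1{\M_v}-\frac1{\M_u}\Big).
\end{equation}
A node $u$ is \emph{active} if $x_u>0$. We write $A(x)$ for the set of active
nodes, and call the connected components of the induced subgraph $\T[A(x)]$
the \emph{active components}. A mass vector $x^*$ is an \emph{equilibrium} if
$F(x^*)=0$. It is \emph{Lyapunov-stable} if for every $\varepsilon>0$ there is
a $\delta>0$ such that every trajectory in $\Delta$ with
$\|x(0)-x^*\|_1<\delta$ has $\|x(t)-x^*\|_1<\varepsilon$ for all $t\ge0$.

\paragraph{Convergence, Equilibria, and Stability.}
The main theorem of \cite{KKOS} consists of Theorem~3.4, Corollary~3.1 and
Theorem~3.5 there. (We use the numbering of the October 2015 version.)

\begin{theorem}[Kempe, Kleinberg, Oren and Slivkins]\label{thm:main}
In the global model on any influence graph:
\begin{enumerate}
\item[(a)] For $\alpha\ge1$, every trajectory converges to an equilibrium.
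\item[(b)] For $\alpha>1$, a mass vector is an equilibrium if and only if it
is constant on each of its active components.
\item[(c)] For $\alpha>1$, an equilibrium is Lyapunov-stable if and only if
its active nodes form an independent set.
\end{enumerate}
\end{theorem}

We know of two earlier routes to convergence. Each first locates the limit
points and then rules out movement among them.
\begin{enumerate}
\item Kempe et al.\ show that for each $k$, the sum $Y_k$ of the $k$ smallest
masses is non-increasing. So the sorted list of masses converges. A second
argument, using the gaps between the limiting values, shows that the nodes
cannot keep exchanging places. That step becomes more delicate in discrete
time.
\item Mai, Panageas and Vazirani~\cite{MPV} treat a discrete-time variant of
the model. They use $\sum_u x_u^2$ to show that all limit points are
equilibria, and then build a local Lyapunov function that traps the trajectory
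near one of them.
\end{enumerate}

\subsection*{The present work: Bounding the Distance Traveled}
We instead bound the length of the trajectory. Let
\[
G(x)=\sum_{\{u,v\}\subseteq V}|x_u-x_v|,
\]
where the sum is over all pairs of nodes, adjacent or not. Up to normalization
this is the Gini index of the population. Moving mass from a lighter node to a
heavier one raises $G$ at a rate of at least $2$ per unit moved, and displaces
$x$ at a rate of $2$. Therefore
\[
\frac{d}{dt}\,G(x(t))\;\ge\;\|\dot x(t)\|_1
\]
for almost all $t$. Since $G$ is bounded, the trajectory has finite length and
converges. The second stage of the earlier proofs disappears: there is no
sorted list to undo, no limit set to analyze, and no local Lyapunov function.
The conclusion is also stronger, and the same lines work in discrete time.

One can check that $G=n-1-2\sum_{k<n}Y_k$, so the monotonicity of $G$ is
implicit in \cite{KKOS}. What shortens the proof is the comparison of its
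growth with the speed. For part (c) we keep two ideas of \cite{KKOS}: active
nodes only gain mass near an independent set, and an active edge can be
destabilized by breaking a tie. Our gain in that part is one of economy, with
each direction taking one paragraph. The whole proof is in
Sections~\ref{sec:obs} and~\ref{sec:global}, and uses only calculus.

\paragraph{Beyond the Global Model.}
Section~\ref{sec:local} is a supplement. It shows that the dynamics expand
volume in logarithmic coordinates, even when interaction is restricted to a
second graph. This proves Conjecture~4.6 of \cite{KKOS}. It also shows that
the global model almost always ends in an independent set, as suspected in
\cite[Section~5.2]{KKOS}. Mai et al.~\cite{MPV} proved the latter statement
for their variant, using the center-stable manifold theorem.

\paragraph{Additional related work.}
The Gini index is a familiar Lyapunov function in models of wealth exchange
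\cite{BJM,Cao}. Bounds on total movement are known for consensus systems, in
which values are averaged rather than driven apart. Hendrickx and
Tsitsiklis~\cite[Theorem~1(b)]{HT} derive one from weighted sums of the sorted
values; this is the closest analogue of our length bound that we know.
Chazelle's total $s$-energy~\cite{Chazelle} measures a similar quantity. We
also recall pairwise differences serving as a potential for averaging in work
of Coppersmith and Wu~\cite{CW}. Volume arguments against mixed equilibria of
replicator dynamics go back to Eshel and Akin~\cite{EA}, and
Hirota~\cite{Hirota} compares exponential and polynomial volume factors in
logarithmic coordinates, as we do in Section~\ref{sec:local}.

\section{Observations on the Flows}\label{sec:obs}

Two facts can be read off from the definition of the global model. First,
$\M_u=1+(\alpha-1)x_u$ on $\Delta$, so
\[
\flow{v}{u}=\frac{p(\alpha-1)\,x_ux_v}{\M_u\M_v}\,(x_u-x_v)=-\flow{u}{v}.
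\]

\begin{observation}\label{obs:direction}
A nonzero flow always goes from the lighter endpoint of an edge to the heavier
one. For $\alpha>1$, the flow on an edge vanishes exactly when an endpoint is
inactive or the two masses are equal.
\end{observation}

Second, $F$ is smooth, its coordinates sum to zero, and $F_u$ is $x_u$ times a
function that is bounded on $\Delta$. So trajectories exist for all $t\ge0$
and remain in $\Delta$, positive masses stay positive, and zero masses stay
zero. As no flow enters or leaves an inactive node, we obtain:

\begin{observation}\label{obs:components}
Along a trajectory, the active set and the total mass of each active component
are constant.
\end{observation}

\section{The Global Model}\label{sec:global}

We begin with the rate at which $G$ responds to a change in one mass.

\begin{definition}
The \emph{rank} of $u$ in $x$ is $r_u=\sum_{w\in V}\sgn(x_u-x_w)$, where
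$\sgn(0)=0$.
\end{definition}

\begin{lemma}\label{lem:key}
For every mass vector $x$,
\[
\sum_{u}r_u\,F_u(x)\;\ge\;2\sum_{\{u,v\}\in E}|\flow{v}{u}|\;\ge\;\|F(x)\|_1 .
\]
\end{lemma}

\begin{proof}
An edge with $\flow{v}{u}>0$ contributes $(r_u-r_v)\flow{v}{u}$ to the
left-hand side, and has $x_u>x_v$ by Observation~\ref{obs:direction}. Thus
$\sgn(x_u-x_w)-\sgn(x_v-x_w)$ is non-negative for every $w$, and equals $1$
for $w=u$ and for $w=v$. So $r_u-r_v\ge2$, which gives the first inequality.
The second is the triangle inequality.
\end{proof}

In particular, $F(x)=0$ if and only if all flows vanish. By
Observation~\ref{obs:direction}, this is part (b) of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:eq}
For $\alpha>1$, a mass vector is an equilibrium if and only if it is constant
on each of its active components.
\end{corollary}

Integrating the lemma gives part (a).

\begin{theorem}\label{thm:conv}
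Every trajectory converges to an equilibrium $y$, and
\[
\int_0^\infty\|\dot x(t)\|_1\,dt\;\le\;G(y)-G(x(0))\;\le\;n-1 .
\]
\end{theorem}

\begin{proof}
Every continuously differentiable function $h$ satisfies
$|h(t)|-|h(0)|=\int_0^t\sgn(h)\,\dot h\,ds$.\footnote{Apply the fundamental
theorem of calculus to $\sqrt{h^2+\eta}$, and let $\eta\downarrow0$ using
dominated convergence.}
Sum this over the functions $h=x_u-x_v$, one for each pair, and apply
Lemma~\ref{lem:key}:
\[
G(x(t))-G(x(0))=\int_0^t\sum_u r_u\,\dot x_u\,ds\;\ge\;\int_0^t\|\dot x\|_1\,ds .
\]
On $\Delta$ we have $0\le G\le\sum_{\{u,v\}}(x_u+x_v)=n-1$. So $\dot x$ is
integrable, $x(t)$ has a limit $y$, and the stated bound follows. The
integrable function $\|F(x(t))\|_1$ tends to $\|F(y)\|_1$, which must
therefore be $0$.
\end{proof}

\subsection{Characterization of Lyapunov-Stable Equilibria}

It remains to prove part (c).

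\begin{theorem}\label{thm:stable}
For $\alpha>1$, an equilibrium $x^*$ is Lyapunov-stable if and only if
$A=A(x^*)$ is an independent set.
\end{theorem}

\begin{proof}
Let $m=\min_{u\in A}x^*_u$.

Suppose that $A$ is independent. Both $x$ and $x^*$ have total mass $1$, so
\begin{equation}\label{eq:deficit}
\|x-x^*\|_1=2\sum_{u\in A}\max(x^*_u-x_u,\,0).
\end{equation}
While this distance is below $m$, every $u\in A$ outweighs each of its
neighbors $v$, because $x^*_v=0$ gives $x_u-x_v\ge m-\|x-x^*\|_1>0$. Then no
node of $A$ loses mass, and \eqref{eq:deficit} does not increase. A distance
that starts below $m$ is thus non-increasing forever, and $x^*$ is
Lyapunov-stable.

Suppose instead that $u,v\in A$ are adjacent, so that $x^*_u=x^*_v$. Form
$x(0)$ from $x^*$ by moving a mass $\delta\in(0,m)$ from $v$ to $u$, and let
$y$ be the limit of the trajectory. The move raises $|x_u-x_v|$, and it does
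not lower $|x_u-x_w|+|x_v-x_w|$ for any other $w$, since
$|a+\delta|+|a-\delta|\ge2|a|$. Hence $G(y)\ge G(x(0))>G(x^*)$, and
$y\ne x^*$. By Observation~\ref{obs:components}, $y$ vanishes outside $A$ and
gives each component of $\T[A]$ the same total mass as $x^*$ does. If $y$ were
positive on all of $A$, Corollary~\ref{cor:eq} would force $y=x^*$. So some
node of $A$ is inactive in $y$, and $\|y-x^*\|_1\ge m$ however small $\delta$
is. Thus $x^*$ is not Lyapunov-stable.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The General and Local Models}\label{sec:local}

In the \emph{general model} of \cite{KKOS}, types meet along an undirected
\emph{interaction graph} that contains $\T$. With $S_u$ denoting the neighbors
of $u$ in that graph, the dynamics are \eqref{eq:model} with
$\M_u=\alpha x_u+\sum_{v\in S_u}x_v$, and with $\flow{v}{u}=0$ whenever
$x_ux_v=0$. The complete interaction graph gives the global model, and the
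interaction graph $\T$ gives the \emph{local model}. As before, total mass is
conserved and inactive nodes stay inactive. Flows now point toward larger
interaction mass, so Lemma~\ref{lem:key} is not available.

We use Liouville's formula: if a smooth bounded vector field $g$ on
$\mathbb{R}^n$ has flow $\phi_t$, then for every measurable set $B$,
\[
\vol\phi_t(B)=\int_B\exp\Big(\int_0^t(\dv g)(\phi_s(\xi))\,ds\Big)\,d\xi .
\]
Let $q(x)=\sum_{\{u,v\}\in E}x_ux_v$. This vanishes exactly when $A(x)$ is
independent.

\begin{theorem}\label{thm:volume}
In the general model with $\alpha>1$, we have
$\liminf_{t\to\infty}q(x(t))=0$ for Lebesgue-almost every $x(0)\in\Delta$.
\end{theorem}

\begin{proof}
The equations make sense on all of $(0,\infty)^V$, and positive multiples of
solutions are solutions. So the exceptional starting points in $(0,\infty)^V$
form a cone, and by Fubini's theorem it suffices to show that this cone is a
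null set. In the coordinates $\xi_u=\log x_u$,
\[
\dot\xi_u=g_u:=p\sum_{v\in T_u}\Big(\frac{x_v}{\M_v}-\frac{x_v}{\M_u}\Big).
\]
Both fractions lie in $[0,1]$, so $|g_u|\le n$. Since
$\partial\M_u/\partial x_u=\alpha$ and $\partial\M_v/\partial x_u=1$ for
$v\in T_u$,
\[
\dv g=p\sum_u\sum_{v\in T_u}x_ux_v\Big(\frac{\alpha}{\M_u^2}-\frac1{\M_v^2}\Big)
=p(\alpha-1)\sum_{\{u,v\}\in E}x_ux_v\Big(\frac1{\M_u^2}+\frac1{\M_v^2}\Big)\ge0 .
\]
For an integer $k\ge1$, let $B_k$ be the closed set of points
$\xi(0)\in[-k,k]^V$ such that $q(x(t))\ge1/k$ for all $t\ge k$. Every
exceptional starting point lies in some $B_k$. Along trajectories from $B_k$,
conservation of mass gives $\M_u\le\alpha ne^k$, so there is a constant $c>0$
with $\dv g\ge c$ at all times $t\ge k$. On the other hand, $\phi_t(B_k)$ lies
in a cube of side $2k+2nt$. By Liouville's formula,
\[
e^{c(t-k)}\vol B_k\le(2k+2nt)^n\qquad\text{for all }t\ge k,
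\]
and hence $\vol B_k=0$.
\end{proof}

\begin{corollary}\label{cor:volume}
Let $\alpha>1$.
\begin{enumerate}
\item[(a)] In the global model, almost every starting vector converges to an
equilibrium whose active nodes form an independent set.
\item[(b)] In the general model, the active nodes of every Lyapunov-stable
equilibrium form an independent set.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), combine Theorems~\ref{thm:conv} and~\ref{thm:volume}. For (b),
suppose that $x^*$ is Lyapunov-stable and $q(x^*)>0$. Then all trajectories
from some neighborhood of $x^*$ in $\Delta$ keep $q\ge q(x^*)/2$ forever,
contradicting Theorem~\ref{thm:volume}.
\end{proof}

\subsection{Characterization of Universally Stable Equilibria}

A mass vector is \emph{universally stable} if it is a Lyapunov-stable
equilibrium for every $\alpha>1$. Kempe et al.\ proved the next statement for
bipartite graphs and conjectured it for all graphs. The missing step was
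Corollary~\ref{cor:volume}(b). The other two steps are their Propositions~4.3
and~4.4, which we reprove.

\begin{theorem}
In the local model, $x^*$ is universally stable if and only if its active
nodes are at pairwise distance at least $3$ in $\T$.
\end{theorem}

\begin{proof}
Suppose that the distances are at least $3$, and fix $\alpha>1$. All flows
vanish at $x^*$. For an active $u$ and a neighbor $v$, we have
$\M_v=x^*_u<\alpha x^*_u=\M_u$ at $x^*$, so $\M_v<\M_u$ throughout a small
$L_1$ ball around $x^*$. In that ball no node of $A(x^*)$ loses mass, and the
distance \eqref{eq:deficit} does not increase. Hence $x^*$ is Lyapunov-stable.

Conversely, let $x^*$ be universally stable. Its active set is independent by
Corollary~\ref{cor:volume}(b). Suppose that the set $N$ of active neighbors of
some inactive node $v$ has at least two elements. Choose $\alpha>1$ such that
$\alpha x^*_u<\sum_{w\in N}x^*_w$ for all $u\in N$; that is, $\M_u<\M_v$ at
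$x^*$. Move an arbitrarily small mass from a node of $N$ to $v$. The other
inactive nodes stay inactive, so
\[
\frac{\dot x_v}{x_v}=p\sum_{u\in N}x_u\Big(\frac1{\M_u}-\frac1{\M_v}\Big).
\]
The right-hand side exceeds a positive constant in a fixed ball around $x^*$.
So $x_v$ grows exponentially until the trajectory leaves that ball,
contradicting stability.
\end{proof}

\section{Discussion and Conclusions}

The global model converges because every unit of flow raises a bounded measure
of inequality by a fixed amount. We close with the scope of this argument.

\subsection{Modeling Choices}

\subsubsection{Discrete Time}
The April 2013 version of \cite{KKOS} uses the update $x(t+1)=x(t)+F(x(t))$,
and Theorem~\ref{thm:main} follows in the same way. Since $\M_u\ge1$, we have
$F_u(x)\ge-x_u(1-x_u)$, so $x_u(t+1)\ge x_u(t)^2$. Thus trajectories remain in
$\Delta$ and Observation~\ref{obs:components} still holds. The inequality
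$|b|-|a|\ge\sgn(a)(b-a)$ and Lemma~\ref{lem:key} give
\[
G(x(t+1))-G(x(t))\;\ge\;\sum_u r_u\,F_u(x(t))\;\ge\;\|x(t+1)-x(t)\|_1 .
\]
Summing over $t$ proves Theorem~\ref{thm:conv}, with a sum in place of the
integral. The proofs of Corollary~\ref{cor:eq} and Theorem~\ref{thm:stable}
are unchanged. We claim the results of Section~\ref{sec:local} only in
continuous time.

\subsubsection{Other Flow Rules}
The length bound uses only that mass moves from lighter nodes to heavier ones.
It therefore holds for edge-dependent probabilities $p_{uv}=p_{vu}$, and for
the migration dynamics of Mai et al., where it gives another proof of their
convergence theorem \cite[Theorem~3.3]{MPV}.

\subsection{Open Questions}
We do not settle whether the general model, or even the local model, always
converges. If it does, Theorem~\ref{thm:volume} shows that for $\alpha>1$ the
limit is almost always supported on an independent set. Is there a bounded
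potential whose growth dominates the speed in those models as well?

\end{document}
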